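\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\real}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Exact Error in Uniform Ergodic Theorems]
{The Exact Error in the Uniform Mean and Pointwise Ergodic Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Adams and Nobel proved that a family of sets satisfies the uniform mean ergodic
theorem for all ergodic transformations exactly when its entropy $H$ vanishes. We
compute the largest possible limiting error, for any bounded family in $L^1$, and
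show that it is attained generically in every isomorphism class. For sets it lies
between $h^{-1}(H)$ and $H/2$, where $h$ is the binary entropy function, and both
bounds are sharp. We also compute the largest limiting error in the uniform
pointwise theorem. This yields a converse to the Blum--DeHardt theorem for a fixed
measure: a countable family with integrable envelope obeys the uniform pointwise
theorem for all ergodic transformations if and only if it is bracketing. The
pointwise formula extends to ergodic actions of all countable groups, and the mean
formula to those actions that are not strongly ergodic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $(\X,\calS,\mu)$ be a non-atomic Lebesgue probability space, and write
$\mu(f)=\int f\,d\mu$. If $T$ is an ergodic measure preserving transformation, not
necessarily invertible, then the averages $A_nf=n^{-1}\sum_{i=0}^{n-1}f\circ T^i$
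of an integrable function $f$ tend to $\mu(f)$ in mean and almost everywhere. For a
non-empty family $\F$ of real functions, the uniformity of this convergence is
measured by the mean and pointwise errors
\[
\sup_{f\in\F}\|A_nf-\mu(f)\|_1
\qquad\mbox{and}\qquad
\sup_{f\in\F}|A_nf(x)-\mu(f)| .
\]
In this paper we fix $\mu$ and $\F$, and determine how large each error can remain
in the limit as $T$ varies. A family of sets $\C\subseteq\calS$ is identified with
the family of its indicator functions $I_C$.

The mean error was studied by Adams and Nobel \cite{AN17}. They defined the entropy
of $\C$ as
\[
H(\C)\ =\ \sup_{C_1,C_2,\ldots\in\C}\ \liminf_{n\to\infty}\frac1n H(C_1\vee\cdots\vee C_n),
\]
where the entropy of the join is computed in base 2, and proved that the mean error
tends to zero for all ergodic $T$ if and only if $H(\C)=0$. They also showed that
positive entropy forces failure for a generic conjugate of any invertible ergodic
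$T$. For small $H=H(\C)$, the lower bound on the error that their construction
provides has order $(H/\log(1/H))^3$.

For the pointwise error, the classical argument of Blum and DeHardt
\cite{Blu55,DeH71} shows that finiteness of the bracketing numbers is sufficient for
convergence to zero. Countable Vapnik--Chervonenkis classes have this property
\cite{AN10,AN12}. Van Handel \cite{vH13} proved that a separable uniformly bounded
family obeys the uniform law of large numbers for \emph{every} marginal distribution
if and only if it is bracketing for \emph{every} marginal distribution. For a fixed
$\mu$, bracketing characterizes uniformity along setwise convergent nets of measures
\cite{Stu76,Top77}, but it is not necessary under independent sampling, where the
exact condition is due to Talagrand \cite{Tal87}. Peskir and Weber \cite{PW96} gave
criteria for a given transformation, and Adams and Nobel \cite{AN13} constructed a
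family for which the uniform law holds under independent sampling and fails for an
ergodic process with the same marginal. We know of no earlier description of the
families that obey the uniform pointwise theorem for all ergodic transformations
preserving a given measure.

Both errors turn out to be governed by approximation numbers of $\F$. Unless stated
otherwise, a partition is finite and measurable, with cells of positive measure. A
function is \emph{$\Pi$-simple} if it is constant on each cell of the partition
$\Pi$. For $\F$ bounded in $L^1$ put
\[
d(f\,|\,\Pi)=\min\{\|f-g\|_1: g \mbox{ is $\Pi$-simple},\ \mu(g)=\mu(f)\},
\qquad
D(\F)=\inf_\Pi\,\sup_{f\in\F}\,d(f\,|\,\Pi).
\]
Let $\Phi$ be the Polish group of invertible measure preserving transformations of
$\X$ with the weak topology \cite{Hal56}. A statement holds for \emph{generic}
$\phi$ if it holds on a dense $G_\delta$ subset of $\Phi$. We write $A_n^\phi$ for
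the averages of the conjugate $\phi^{-1}T\phi$. Let
$h(t)=-t\log_2t-(1-t)\log_2(1-t)$, and let $h^{-1}:[0,1]\to[0,1/2]$ be the inverse
of its increasing branch. Our first result is the following.

\begin{thm}
\label{meanthm}
Let $\F$ be a bounded subset of $L^1(\mu)$ and let $T$ be ergodic. Then
\[
\limsup_{n\to\infty}\,\sup_{f\in\F}\|A_nf-\mu(f)\|_1\ \le\ D(\F),
\]
and for generic $\phi\in\Phi$,
\[
\lim_{n\to\infty}\,\sup_{f\in\F}\|A_n^\phi f-\mu(f)\|_1\ =\ D(\F).
\]
For a family of sets $\C$ one has
\begin{equation}
\label{sharp}
h^{-1}(H(\C))\ \le\ D(\C)\ \le\ \tfrac12H(\C),
\end{equation}
and each bound is attained for every value of $H(\C)$ in $[0,1]$.
\end{thm}

Theorems 1 and 2 of \cite{AN17} follow, since by (\ref{sharp}) the numbers $D(\C)$
and $H(\C)$ vanish together. Note that $h^{-1}(H)\sim H/\log_2(1/H)$ as $H\to0$.

Suppose now that $\F$ is countable and that its envelope $\sup_{f\in\F}|f|$ is
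integrable. Let $B^+(\F)$ be the infimum of the numbers $r$ for which there is a
finite set $\U\subset L^1$ with the following property: every $f\in\F$ satisfies
$f\le u$ a.e.\ and $\mu(u-f)\le r$ for some $u\in\U$. Put
\[
B(\F)\ =\ \max\{B^+(\F),\,B^+(-\F)\}.
\]
Thus $B(\F)=0$ if and only if $\F$ is \emph{bracketing}, meaning that for each
$\epsilon>0$ it is covered by finitely many sets $\{f:l\le f\le u \mbox{ a.e.}\}$
with $l,u\in L^1$ and $\mu(u-l)\le\epsilon$.

\begin{thm}
\label{ptthm}
Let $\F$ be a countable family with integrable envelope and let $T$ be ergodic. Then
\[
\limsup_{n\to\infty}\,\sup_{f\in\F}|A_nf-\mu(f)|\ \le\ B(\F)\quad\mbox{a.e.},
\]
and for generic $\phi\in\Phi$,
\[
\lim_{n\to\infty}\,\sup_{f\in\F}|A_n^\phi f-\mu(f)|\ =\ B(\F)\quad\mbox{a.e.}
\]
In particular, the uniform pointwise ergodic theorem holds for $\F$ under every
ergodic transformation of $(\X,\calS,\mu)$ if and only if $\F$ is bracketing with
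respect to $\mu$.
\end{thm}

In both theorems the upper bound is elementary. The point is that it cannot be
lowered for any family, even within a single isomorphism class.

\vskip.1in
\noindent
{\bf Remark:} The proof of the upper bound in Theorem \ref{ptthm} applies to any
stationary ergodic process with marginal $\mu$. Hence bracketing is also equivalent
to the almost sure uniform law of large numbers for all such processes. A remark in
the arXiv version of \cite{AN17} states this equivalence with zero entropy in place
of bracketing. The second example below shows that zero entropy is not enough.

\subsection{Examples}
\label{examples}
$ $

\vskip.1in
\noindent
{\bf Extremal families.} Let $\X=[0,1]^{\N_0}$ with product Lebesgue measure, let
$w=w(x_0)$ take finitely many values in $[0,1]$, and let $\C$ consist of the sets
$C_k=\{x:x_k<w(x_0)\}$, $k\ge1$. These sets are conditionally independent given the
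partition $\Pi_0$ into level sets of $w$. Hence the join of $n$ of them with
distinct indices has entropy between $n\mu(h(w))$ and $n\mu(h(w))+H(\Pi_0)$, and so
$H(\C)=\mu(h(w))$.

First take $w=\frac12I_Y$, so that $H(\C)=\mu(Y)$. If $\Pi$ refines $\Pi_0$, then
$\mu(C_k\,|\,P)\to1/2$ for each cell $P\subseteq Y$, whence
$\sup_kd(I_{C_k}|\,\Pi)\ge\mu(Y)/2$. As $d$ decreases under refinement, equality
holds on the right of (\ref{sharp}). Next let $\mu(Y)=1/2$ and $0\le t\le1/2$, and
take $w=1-t$ on $Y$ and $w=t$ elsewhere. Then $H(\C)=h(t)$, and the approximant
$g=I_Y$ gives $D(\C)\le t$. So equality holds on the left of (\ref{sharp}).

\vskip.1in
\noindent
{\bf Small independent sets.} Let $\C$ consist of independent sets $C_k$ with
$\mu(C_k)=1/k$. This is a standard example of a non-bracketing family that obeys the
uniform law under independent sampling (cf.\ \cite[Chapter 7]{Dud99}). Indeed, when
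$\epsilon n\ge2$, the probability that some $C_k$ with $k>k_0$ contains at least
$\epsilon n$ of $n$ independent points is at most $2^nk_0^{1-\epsilon n}$, which is
summable in $n$ if $k_0$ is large. Since $\mu(C_k)\to0$, we have $D(\C)=H(\C)=0$.
However, if the $C_k$ are assigned to finitely many upper functions, then one of
these functions receives a set of indices with $\sum1/k=\infty$, and it is at least
$1$ a.e.\ by the Borel--Cantelli lemma. Thus $B(\C)=1$. For a generic member of any
ergodic isomorphism class, the mean error tends to $0$ and the pointwise error tends
to $1$.

\subsection{Group Actions and General Averages}

We obtain Theorems \ref{meanthm} and \ref{ptthm} from a more general statement. Let
$\Gamma$ be a countable group or the semigroup $\N_0=\{0,1,\ldots\}$, and let
$T=(T_\gamma)_{\gamma\in\Gamma}$ be a measure preserving action on $\X$. For a
probability vector $a$ on $\Gamma$ put
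\[
A_af=\sum_{\gamma}a(\gamma)\,f\circ T_\gamma ,
\]
and let $A_a^\phi$ be the same average for the action $\phi^{-1}T_\gamma\phi$. Sets
$E_1,E_2,\ldots$ are \emph{asymptotically invariant} if
$\mu(T_\gamma^{-1}E_k\triangle E_k)\to0$ for each $\gamma$. The action is
\emph{strongly ergodic} if every such sequence satisfies
$\mu(E_k)(1-\mu(E_k))\to0$. On a non-atomic space, no action of an amenable group is
strongly ergodic \cite{Sch81}.

To treat $L^p$ norms we need one more quantity. Given $f\in L^1$ and a cell $P$ of
$\Pi$, let $q_P$ be the non-decreasing function on $(0,1)$ whose distribution is
that of $f$ under $\mu(\cdot\,|\,P)$. Define
\[
M_\Pi f=\sum_{P\in\Pi}\mu(P)\,q_P,
\qquad
D_p(\F)=\inf_\Pi\,\sup_{f\in\F}\|M_\Pi f-\mu(f)\|_{L^p(0,1)} .
\]
Lemma \ref{quantile} below shows that $D_1=D$.

\begin{thm}
\label{groupthm}
Let $T$ be an ergodic action of $\Gamma$ and let $a_1,a_2,\ldots$ be probability
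vectors on $\Gamma$.
\begin{enumerate}
\item[(i)] Let $p=1$ and $\F$ be bounded in $L^1$, or let $1<p<\infty$ and $\F$ be
bounded in $L^\infty$. Suppose that $T$ is not strongly ergodic and that
$A_{a_n}g\to\mu(g)$ in $L^1$ for each $g\in L^1$. Then for generic $\phi$,
\[
\lim_{n\to\infty}\,\sup_{f\in\F}\|A_{a_n}^\phi f-\mu(f)\|_p\ =\ D_p(\F).
\]
\item[(ii)] Let $\F$ be countable with integrable envelope. Suppose that
$A_{a_n}g\to\mu(g)$ a.e.\ for each $g\in L^1$, or just for each $g\in L^\infty$ if
$\F$ is uniformly bounded. Then for generic $\phi$,
\[
\lim_{n\to\infty}\,\sup_{f\in\F}|A_{a_n}^\phi f-\mu(f)|\ =\ B(\F)\quad\mbox{a.e.}
\]
\end{enumerate}
In each case the right side bounds the limit superior for every $\phi\in\Phi$.
\end{thm}

Part (ii) assumes nothing about amenability, freeness or strong ergodicity. The
hypothesis on $T$ in part (i) cannot be dropped, as the next result shows.

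\begin{cor}
\label{kazhdan}
Let $\Gamma$ be a countably infinite group with identity $e$, and let $a$ be a
symmetric probability vector with generating support and $a(e)\ge1/2$. For every
$\C\subseteq\calS$, the maximum over ergodic actions of $\Gamma$ on $\X$ of
\[
\limsup_{n\to\infty}\,\sup_{C\in\C}\|(A_a)^nI_C-\mu(C)\|_1
\]
equals $0$ if $\Gamma$ has Kazhdan's property (T), and equals $D(\C)$ otherwise.
\end{cor}

Finally, the qualitative converse of Adams and Nobel does not depend on dynamics.
It holds for every strongly convergent sequence of operators, apart from those that
converge uniformly over all measurable sets.

\begin{thm}
\label{opthm}
Let $1\le p<\infty$, and let $R_n$ be bounded linear operators on $L^p(\mu)$ with
$\|R_nf\|_p\to0$ for each $f$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\sup_{E\in\calS}\|R_nI_E\|_p\to0$.
\item[(b)] For every $\C$ with $H(\C)>0$, a generic $\phi\in\Phi$ satisfies
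\[
\limsup_{n\to\infty}\,\sup_{C\in\C}\|R_nI_{\phi C}\|_p\ >\ 0 .
\]
\end{enumerate}
\end{thm}

For $R_nf=A_{a_n}f-\mu(f)$, the norm in (b) is
$\|A_{a_n}^\phi I_C-\mu(C)\|_p$. The theorem applies equally to averages along flows
and to martingale approximation.

\subsection{Overview of the Paper}

Section \ref{basic} treats the approximation numbers and involves no dynamics.
Theorems \ref{meanthm}--\ref{groupthm} are proved in Section \ref{proofs}. As in
\cite{AN17}, generic lower bounds come from rearranging points within the cells of a
partition and applying Baire's theorem. For the mean error we move the level sets of
one function onto almost invariant sets. For the pointwise error we use countably
many members of the family at once, each on its own collection of orbit segments.
Section \ref{general} proves Corollary \ref{kazhdan} and Theorem \ref{opthm}.

\section{Basic Properties of the Approximation Numbers}
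\label{basic}

Relations between sets are understood modulo null sets, and $\E(f\,|\,\Pi)$ denotes
conditional expectation. Observe that $D(\F)=0$ if and only if $\F$ is totally
bounded in $L^1$. One direction holds because the $\Pi$-simple functions form a
finite dimensional space, and the other because
$d(f\,|\,\Pi)\le\|f-\E(f\,|\,\Pi)\|_1$.

The first lemma is a form of a known identity for sums of comonotone random
variables; see Meilijson and N\'adas \cite{MN79}.

\begin{lem}
\label{quantile}
For every $f\in L^1$, partition $\Pi$ and $c\in\real$,
\[
\min\{\|f-g\|_1: g \mbox{ is $\Pi$-simple},\ \mu(g)=c\}\ =\ \|M_\Pi f-c\|_1 .
\]
Any minimizer satisfies $\|g\|_1\le2\|f\|_1+|c|$.
\end{lem}

\noindent
{\bf Proof:} Write $M=M_\Pi f$. If $g$ has mean $c$ and takes the value $g_P$ on
$P$, then
\[
\|f-g\|_1=\int_0^1\sum_P\mu(P)\,|q_P(t)-g_P|\,dt\ \ge\ \int_0^1|M(t)-c|\,dt .
\]
Equality holds if, for almost every $t$, the numbers $q_P(t)-g_P$ are all
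non-negative or all non-positive. If $M(t_0-)\le c\le M(t_0+)$ for some
$t_0\in(0,1)$, we achieve this by choosing $g_P\in[q_P(t_0-),q_P(t_0+)]$ with mean
$c$. Otherwise $c\le M(0+)$ or $c\ge M(1-)$. In the first case every $q_P(0+)$ is
finite, and we take $g_P=q_P(0+)+c-M(0+)$. The second case is symmetric. The last
assertion follows from $\|f-g\|_1\le\|f-c\|_1$. $\Box$

\begin{lem}
\label{entropy}
Every family $\C\subseteq\calS$ satisfies (\ref{sharp}).
\end{lem}

\noindent
{\bf Proof:} The argument of \cite[Lemma 3]{AN17} gives
\begin{equation}
\label{infsup}
H(\C)\ =\ \inf_\Pi\,\sup_{C\in\C}H(C\,|\,\Pi).
\end{equation}
To recall it, let $H'$ be the right side. The inequality
$H(\vee_{i=1}^nC_i)\le H(\Pi)+\sum_{i=1}^nH(C_i\,|\,\Pi)$ shows that $H(\C)\le H'$.
Conversely, we can choose successive sets with
$H(C_i\,|\vee_{j<i}C_j)>H'-\epsilon$, and the chain rule gives
$H(\C)\ge H'-\epsilon$.

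Now fix $C$ and $\Pi$, and let $w=\E(I_C\,|\,\Pi)$. In the expansion
\[
1-h\Big(\frac{1+y}2\Big)=\frac1{\ln2}\sum_{k\ge1}\frac{y^{2k}}{2k(2k-1)},\qquad|y|\le1,
\]
the coefficients are positive and add up to one. The sum is therefore at most $y^2$,
that is, $h(t)\ge4t(1-t)$. It follows that
\[
d(I_C\,|\,\Pi)\ \le\ \|I_C-w\|_1\ =\ 2\mu(w(1-w))\ \le\ \tfrac12H(C\,|\,\Pi)\ \le\ \tfrac12 .
\]
The other bound is Fano's inequality. Every $\Pi$-simple $g$ satisfies
\[
\|I_C-g\|_1=\mu\big(w|1-g|+(1-w)|g|\big)\ \ge\ \mu(\min\{w,1-w\}).
\]
As $h$ is concave, and increasing on $[0,1/2]$,
\[
H(C\,|\,\Pi)=\mu\big(h(\min\{w,1-w\})\big)\ \le\ h\big(d(I_C\,|\,\Pi)\big).
\]
Take the supremum over $C$ and the infimum over $\Pi$, and use (\ref{infsup}). $\Box$

\vskip.15in
\noindent
{\bf Definition:} A family $\V\subseteq\calS$ is \emph{thick} if, for any finitely
many sets $E_1,\ldots,E_k$ of positive measure, some $V\in\V$ satisfies
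$\mu(V\cap E_i)>0$ for all $i$.

\vskip.15in

Thickness is a one-sided version of van Handel's weak density. The next proof adapts
his compactness argument \cite[Section 2]{vH13}, which is related to the splitting
sets of \cite{AN10}, so as to retain the exact value of $B^+$.

\begin{lem}
\label{limit}
Let $\F$ be countable with $F:=1+\sup_{f\in\F}|f|$ integrable. There are a function
$v$ with $|v|\le F$ and a number $m$ such that $\mu(v)-m\ge B^+(\F)$ and, for every
$\epsilon>0$, the family
\[
\V_\epsilon=\big\{\,\{f>v-\epsilon F\}\ :\ f\in\F,\ \mu(f)<m+\epsilon\,\big\}
\]
is thick.
\end{lem}

\noindent
{\bf Proof:} Let $s(f,\Pi)$ be the function equal to $\esssup_P(f/F)$ on each cell
$P$ of $\Pi$. Then $|s(f,\Pi)|\le1$ and $f\le s(f,\Pi)F$ a.e. If we round the values
of $s(f,\Pi)$ up to multiples of $\eta>0$, only finitely many upper functions remain,
and their integrals increase by at most $\eta\mu(F)$. Hence
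$B^+(\F)\le\sup_f\mu(s(f,\Pi)F-f)$ for every $\Pi$. Choose $f_\Pi\in\F$ such that
$s_\Pi=s(f_\Pi,\Pi)$ satisfies
\[
\mu(s_\Pi F)-\mu(f_\Pi)\ >\ B^+(\F)-1/|\Pi| .
\]
Direct the partitions by refinement. The net $(s_\Pi,\mu(f_\Pi))$ lies in the product
of the weak-$*$ compact unit ball of $L^\infty$ and a compact interval, so it has a
cluster point $(s,m)$. Put $v=sF$. Since $|\Pi|\to\infty$ along the net,
$\mu(v)-m\ge B^+(\F)$.

Let $E_1,\ldots,E_k$ have positive measure. After shrinking them we may assume that
$s$ oscillates by at most $\epsilon/2$ on each. By the choice of $(s,m)$ there is a
partition $\Pi$ such that each $E_i$ is a union of cells, $\mu(f_\Pi)<m+\epsilon$,
and $\int_{E_i}s_\Pi\,d\mu>\int_{E_i}(s-\epsilon/2)\,d\mu$ for all $i$. Then
\[
\esssup_{E_i}\,(f_\Pi/F)\ =\ \esssup_{E_i}\,s_\Pi\ >\ \inf_{E_i}s-\epsilon/2
\ \ge\ \sup_{E_i}s-\epsilon .
\]
So $\{f_\Pi>v-\epsilon F\}$ meets every $E_i$ in positive measure. $\Box$

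\begin{lem}
\label{exhaust}
Let $\V$ be thick and let $\Pi$ be a partition. There is a countable partition
$(Q_j)$ of $\X$ such that each $Q_j$ is independent of $\Pi$ and is contained in a
member of $\V$.
\end{lem}

\noindent
{\bf Proof:} Take a maximal disjoint collection of sets of positive measure having
these two properties. It is countable, and the complement $R$ of its union is
independent of $\Pi$. Suppose $\mu(R)>0$. Then $\mu(R\cap P)>0$ for all $P\in\Pi$,
so for some $V\in\V$ the number $t=\min_P\mu(V\cap R\,|\,P)$ is positive. Choose a
subset of each $V\cap R\cap P$ of measure $t\mu(P)$. The union of these subsets can
be added to the collection, a contradiction. $\Box$

\section{Proof of Theorems \ref{meanthm}, \ref{ptthm} and \ref{groupthm}}
\label{proofs}

\subsection{Upper Bounds}

\begin{prop}
\label{upper}
Under the hypotheses of Theorem \ref{groupthm}(i),
\[
\limsup_{n\to\infty}\,\sup_{f\in\F}\|A_{a_n}f-\mu(f)\|_p\ \le\ D_p(\F).
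\]
Under the hypotheses of Theorem \ref{groupthm}(ii),
\[
\limsup_{n\to\infty}\,\sup_{f\in\F}|A_{a_n}f-\mu(f)|\ \le\ B(\F)\quad\mbox{a.e.}
\]
\end{prop}

\noindent
{\bf Proof:} For the first assertion we may subtract constants and assume that
$\mu(f)=0$ for all $f\in\F$. Fix $\Pi$ and let
$\epsilon_n=\max_{P\in\Pi}\|A_{a_n}I_P-\mu(P)\|_1/\mu(P)$. Then $\epsilon_n\to0$, and
$\|A_{a_n}g-\mu(g)\|_1\le\epsilon_n\|g\|_1$ for $\Pi$-simple $g$. Take for $g$ the
minimizer in Lemma \ref{quantile}. As $A_{a_n}$ is a contraction of $L^1$,
\begin{equation}
\label{convex}
\|A_{a_n}f-c\|_1\ \le\ \|M_\Pi f-c\|_1+\epsilon_n(2\|f\|_1+|c|)
\qquad(c\in\real).
\end{equation}
The choice $c=0$ settles the case $p=1$. Let $p>1$ and suppose $|f|\le b$ for all
$f\in\F$. For $|y|\le b$ we have
\[
|y|^p+(p-1)b^p\ =\ \frac{p(p-1)}2\int_{-b}^b|y-c|\,|c|^{p-2}\,dc,
\]
since the two sides agree at $y=0$ and have the same derivative. Substitute
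$A_{a_n}f$ and $M_\Pi f$ for $y$, integrate, and use (\ref{convex}). The result is
\[
\|A_{a_n}f\|_p^p\ \le\ \|M_\Pi f\|_p^p+3pb^p\epsilon_n .
\]
Now take the supremum over $f$, let $n\to\infty$, and take the infimum over $\Pi$.

The second assertion is the Blum--DeHardt argument. Let $r>B^+(\F)$ and let $\U$ be
as in the definition of $B^+$. If $\F$ is uniformly bounded, we may truncate the
members of $\U$ to make them bounded. Since $\F$ is countable, almost everywhere
\[
\sup_{f\in\F}\,(A_{a_n}f-\mu(f))\ \le\ r+\max_{u\in\U}\,(A_{a_n}u-\mu(u))\ \to\ r .
\]
The same reasoning applies to $-\F$. $\Box$

\subsection{Rearrangement Within Cells}

Let $\Phi_\Pi$ be the group of those $\psi\in\Phi$ that map each cell of $\Pi$ onto
itself. We use two standard facts.

\begin{enumerate}
\item[(R)] If $(Q_j)$ and $(Q_j')$ are countable partitions with
$\mu(Q_j\cap P)=\mu(Q_j'\cap P)$ for all $j$ and all $P\in\Pi$, then some
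$\psi\in\Phi_\Pi$ satisfies $\psi Q_j=Q_j'$ for all $j$.
\item[(L)] If $\nu_1,\ldots,\nu_k$ are finite non-atomic measures on a set $Z$, and
$t_1,t_2,\ldots\ge0$ add up to one, then $Z$ has a countable partition $(E_j)$ with
$\nu_i(E_j)=t_j\nu_i(Z)$ for all $i$ and $j$.
\end{enumerate}
Fact (R) holds because subsets of $\X$ of equal measure are isomorphic. Fact (L)
follows by repeated use of Lyapunov's convexity theorem \cite[Theorem 5.5]{Rud91}.

\begin{lem}
\label{baire}
Let $L:\Phi\to\real$ be lower semicontinuous and let $c\in\real$. If
$\sup_{\psi\in\Phi_\Pi}L(\psi\phi)\ge c$ for every $\phi$ and every $\Pi$, then
$L(\phi)\ge c$ for generic $\phi$.
\end{lem}

\noindent
{\bf Proof:} A basic neighborhood
$\{\phi':\mu(\phi'E_i\triangle\phi E_i)<\epsilon,\ i\le r\}$ of $\phi$ contains
$\Phi_\Pi\phi$, where $\Pi$ is the join of the sets $\phi E_i$. So each of the open
sets $\{L>c-1/k\}$ is dense, and Baire's theorem applies. $\Box$

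\subsection{Attainment of the Mean Bound}

Almost invariant sets are a familiar source of slow convergence; see
\cite{dJR79,Ryz25}. We need them in the following form, which for groups is
essentially contained in the work of Jones and Schmidt \cite{JS87}.

\begin{lem}
\label{invariant}
Let $T$ be ergodic and not strongly ergodic. For every partition $\Pi$ and every
$r\ge1$ there are partitions $\{Q_1^k,\ldots,Q_r^k\}$, $k\ge1$, such that
$\mu(Q_j^k\cap P)=\mu(P)/r$ for all $P\in\Pi$, and each sequence $(Q_j^k)_k$ is
asymptotically invariant.
\end{lem}

\noindent
{\bf Proof:} If $(E_k)$ is asymptotically invariant and $\mu(E_k)\to t$, then every
weak limit point of $I_{E_k}$ in $L^2$ is invariant, and so equals $t$. Thus
\begin{equation}
\label{indep}
\mu(E_k\cap P)\ \to\ t\,\mu(P)\qquad\mbox{for every }P\in\calS .
\end{equation}
By hypothesis there is such a sequence with $0<t<1$. Fix $\rho$ with
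$\max\{t,1-t\}<\rho<1$.

Given a finite $K\subseteq\Gamma$ and $\eta>0$, take $l$ with $\rho^l<\eta$. Choose
$l$ terms $E$ of the sequence one after another, so that
$\mu(T_\gamma^{-1}E\triangle E)<\eta/l$ for $\gamma\in K$, and so that $E$ divides
each cell of the join of its predecessors into parts of relative measure less than
$\rho$. This is possible by (\ref{indep}). The cells of the final join have measure
less than $\eta$, and any union $Q$ of them satisfies
$\mu(T_\gamma^{-1}Q\triangle Q)<\eta$ for $\gamma\in K$. Group the cells into $r$
sets with measures within $\eta$ of $1/r$.

Letting $K\uparrow\Gamma$ and $\eta\to0$ produces partitions $\{Q_j^k\}$ with
asymptotically invariant cells. By (\ref{indep}), $\mu(Q_j^k\cap P)\to\mu(P)/r$ for
$P\in\Pi$. A modification on sets of measure tending to zero turns these limits into
equalities and preserves asymptotic invariance. $\Box$

\begin{prop}
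\label{meanlower}
Let $T$ be ergodic and not strongly ergodic, let $1\le p<\infty$, and let $\F$ be
bounded in $L^p$. For each probability vector $a$ on $\Gamma$, a generic $\phi$
satisfies
\[
\sup_{f\in\F}\|A_a^\phi f-\mu(f)\|_p\ \ge\ D_p(\F).
\]
\end{prop}

\noindent
{\bf Proof:} The left side equals $\sup_f\|A_a(f\circ\phi^{-1})-\mu(f)\|_p$, a
supremum of continuous functions of $\phi$. Also $D_p(\F\circ\phi^{-1})=D_p(\F)$. By
Lemma \ref{baire} it is therefore enough to prove that, for every $f\in L^p$ and
every $\Pi$,
\begin{equation}
\label{goal}
\sup_{\psi\in\Phi_\Pi}\|A_a(f\circ\psi^{-1})-\mu(f)\|_p\ \ge\ \|M_\Pi f-\mu(f)\|_p .
\end{equation}

Fix $r$. Divide each $P\in\Pi$ into sets $P_1,\ldots,P_r$ of equal measure, in
non-decreasing order of the values of $f$, and put $Q_j=\bigcup_PP_j$. Then
\[
\int_{Q_j}f\,d\mu\ =\ \int_{(j-1)/r}^{j/r}M_\Pi f\,dt\ =:\ m_j .
\]
Let $Q_j^k$ be as in Lemma \ref{invariant}. By (R) there are $\psi_k\in\Phi_\Pi$ with
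$\psi_kQ_j=Q_j^k$ for all $j$. Put $f_k=f\circ\psi_k^{-1}$. The integral of
$f_k\circ T_\gamma$ over $T_\gamma^{-1}Q_j^k$ is exactly $m_j$. All the functions
$f_k\circ T_\gamma$ have the distribution of $f$, so they are uniformly integrable,
and asymptotic invariance gives $\int_{Q_j^k}f_k\circ T_\gamma\,d\mu\to m_j$. By
dominated convergence in $\gamma$, also $\int_{Q_j^k}A_af_k\,d\mu\to m_j$. Jensen's
inequality on each $Q_j^k$ now yields
\[
\liminf_{k\to\infty}\|A_af_k-\mu(f)\|_p^p\ \ge\ \frac1r\sum_{j=1}^r|rm_j-\mu(f)|^p .
\]
As $r\to\infty$ the step functions with values $rm_j$ converge to $M_\Pi f$ in
$L^p(0,1)$. This proves (\ref{goal}). $\Box$

\subsection{Attainment of the Pointwise Bound}

The next proposition is the main step toward Theorem \ref{ptthm}. Its proof treats
one tower at a time, however small its measure, and Baire's theorem combines the
towers. This is why amenability is not needed.

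\begin{prop}
\label{cover}
Let $T$ be an ergodic action of $\Gamma$ and let $\V$ be a countable thick family.
For generic $\phi$ and almost every $x$, each finite subset of the orbit
$\{\phi^{-1}T_\gamma\phi x:\gamma\in\Gamma\}$ lies in a single member of $\V$.
\end{prop}

\noindent
{\bf Proof:} Fix a non-empty finite set $K\subseteq\Gamma$ and define
\[
W(\phi)\ =\ \bigcup_{V\in\V}\ \bigcap_{\gamma\in K}T_\gamma^{-1}(\phi V).
\]
Then $\phi x\in W(\phi)$ exactly when some $V$ contains $\phi^{-1}T_\gamma\phi x$ for
all $\gamma\in K$. There are countably many choices of $K$, so it suffices to show
that $\mu(W(\phi))=1$ for generic $\phi$.

Call $Y\in\calS$ a \emph{base} if there are a set $Z\in\calS$ and finitely many
measure preserving maps $S,S_1,\ldots,S_r$ of $\X$ such that
\begin{enumerate}
\item[(1)] $Y=S^{-1}Z$, and the sets $S_1^{-1}Z,\ldots,S_r^{-1}Z$ are disjoint;
\item[(2)] for each $\gamma\in K$ there is an $i$ with $S_iT_\gamma=S$ on $Y$.
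\end{enumerate}

\vskip.1in
\noindent
{\bf Claim 1:} Countably many bases cover almost all of $\X$.

\vskip.1in
\noindent
{\bf Proof of Claim 1:} Let $\mathcal O\subseteq\calS$ be a countable algebra that
separates points.

Suppose that $\Gamma$ is a group. Given $x$, list the distinct points of
$\{T_\gamma x:\gamma\in K\}$ as $T_{\gamma_1}x,\ldots,T_{\gamma_r}x$, with
$\gamma_i\in K$, and choose disjoint sets $O_i\in\mathcal O$ with
$T_{\gamma_i}x\in O_i$. Let $Z$ be the set of $y$ such that $T_{\gamma_i}y\in O_i$
for all $i$, and such that $T_\gamma y=T_{\gamma'}y$ whenever $\gamma,\gamma'\in K$
and $T_\gamma x=T_{\gamma'}x$. Then $Z$ contains $x$, and it is a base with $S$ the
identity and $S_i=T_{\gamma_i}^{-1}$. Only countably many sets $Z$ arise in this way.

Suppose that $\Gamma=\N_0$, write $T$ for the generator, and let
$K\subseteq\{0,\ldots,N\}$. Since $T$ is ergodic and $\mu$ is non-atomic, the
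periodic points form a null set. Hence the sets
$Z=O\setminus\bigcup_{j=1}^NT^{-j}O$, for $O\in\mathcal O$, cover almost all of $\X$,
and so do the sets $T^{-N}Z$. For each such $Z$ the sets $Z,T^{-1}Z,\ldots,T^{-N}Z$
are disjoint. Thus $T^{-N}Z$ is a base, with $S=T^N$ and $S_i=T^{i-1}$ for
$1\le i\le N+1$.

\vskip.1in
\noindent
{\bf Claim 2:} For every base $Y$, every $\phi\in\Phi$ and every partition $\Pi$,
there is $\psi\in\Phi_\Pi$ with $Y\subseteq W(\psi\phi)$.

\vskip.1in
\noindent
{\bf Proof of Claim 2:} The family $\phi\V$ is thick. Lemma \ref{exhaust} gives a
countable partition $(Q_j)$, independent of $\Pi$, and sets $V_j\in\V$ with
$Q_j\subseteq\phi V_j$. Put $t_j=\mu(Q_j)$.

The measures $E\mapsto\mu(S_i^{-1}E\cap P)$, for $i\le r$ and $P\in\Pi$, are
dominated by $\mu$ and hence non-atomic. By (L) there is a partition $(E_j)$ of $Z$
with
\[
\mu(S_i^{-1}E_j\cap P)\ =\ t_j\,\mu(S_i^{-1}Z\cap P)\qquad\mbox{for all }i,j,P .
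\]
Likewise $R=\X\setminus\bigcup_iS_i^{-1}Z$ has a partition $(R_j)$ with
$\mu(R_j\cap P)=t_j\mu(R\cap P)$. By (1), the sets
\[
Q_j'\ =\ R_j\cup\bigcup_{i=1}^rS_i^{-1}E_j
\]
partition $\X$, and $\mu(Q_j'\cap P)=t_j\mu(P)=\mu(Q_j\cap P)$. By (R), some
$\psi\in\Phi_\Pi$ maps every $Q_j$ onto $Q_j'$. If $y\in Y$, then $Sy\in E_j$ for
some $j$, and (2) shows that $T_\gamma y\in Q_j'$ for all $\gamma\in K$. As
$Q_j'\subseteq\psi\phi V_j$, almost every $y\in Y$ belongs to $W(\psi\phi)$.

\vskip.1in

To finish, fix a base $Y$ and put $L(\phi)=\mu(Y\cap W(\phi))$. If $\V$ is replaced
by a finite subfamily, this function is continuous. Since $\V$ is countable, $L$ is
the supremum of these continuous functions. By Claim 2 and Lemma \ref{baire},
$L(\phi)=\mu(Y)$ for generic $\phi$. Intersecting over the bases in Claim 1 gives
$\mu(W(\phi))=1$ for generic $\phi$. $\Box$

\subsection{Proof of Theorem \ref{groupthm}}

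The hypotheses are invariant under conjugation, so Proposition \ref{upper} gives the
upper bounds for every $\phi$. Part (i) follows by applying Proposition
\ref{meanlower} to each $a_n$.

For part (ii), take $F$, $v$, $m$ and $\V_\epsilon$ from Lemma \ref{limit}. A generic
$\phi$ satisfies the conclusion of Proposition \ref{cover} for all the families
$\V_{1/k}$, $k\ge1$. Fix such a $\phi$ and write $x_\gamma=\phi^{-1}T_\gamma\phi x$.
For almost every $x$, all the numbers $A_{a_n}^\phi F(x)$ are finite, and for every
finite $K\subseteq\Gamma$ and every $\epsilon=1/k$ there is $f\in\F$ with
\[
\mu(f)<m+\epsilon\qquad\mbox{and}\qquad
f(x_\gamma)>v(x_\gamma)-\epsilon F(x_\gamma)\quad(\gamma\in K).
\]
Since $f-v\ge-2F$, this function satisfies
\[
A_{a_n}^\phi f(x)-\mu(f)\ \ge\ A_{a_n}^\phi v(x)-m-\epsilon-\epsilon A_{a_n}^\phi F(x)
-2\sum_{\gamma\notin K}a_n(\gamma)F(x_\gamma).
\]
Keeping $n$ fixed, let $K\uparrow\Gamma$ and $\epsilon\to0$. We obtain
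\[
\sup_{f\in\F}\big(A_{a_n}^\phi f(x)-\mu(f)\big)\ \ge\ A_{a_n}^\phi v(x)-m
\qquad\mbox{for every }n.
\]
The function $v$ is integrable, and it is bounded if $\F$ is uniformly bounded. So
the right side converges a.e.\ to $\mu(v)-m\ge B^+(\F)$. The same argument for $-\F$
completes the proof. $\Box$

\subsection{Proof of Theorems \ref{meanthm} and \ref{ptthm}}

Take $\Gamma=\N_0$ and let $a_n$ be uniform on $\{0,\ldots,n-1\}$. Theorem
\ref{ptthm} follows from Theorem \ref{groupthm}(ii) and Birkhoff's theorem.

For Theorem \ref{meanthm} we check that $T$ is not strongly ergodic. Let
$0<\mu(E)<\eta$ and $E_j=\bigcup_{i=0}^jT^{-i}E$. The measures $\mu(E_j)$ increase to
$1$ in steps smaller than $\eta$, so one of them is within $\eta$ of $1/2$. Moreover
$\mu(T^{-1}E_j\triangle E_j)<2\eta$ for all $j$. Letting $\eta\to0$ gives
asymptotically invariant sets with measures tending to $1/2$. Thus Theorem
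\ref{groupthm}(i) applies, and $D_1=D$ by Lemma \ref{quantile}. The bounds
(\ref{sharp}) are Lemma \ref{entropy}, and Section \ref{examples} shows that they are
attained. $\Box$

\section{Random Walks and General Operators}
\label{general}

\noindent
{\bf Proof of Corollary \ref{kazhdan}:} By theorems of Schmidt \cite{Sch81} and
Connes and Weiss \cite{CW80}, a countable group has property (T) if and only if all
its ergodic probability preserving actions are strongly ergodic. Fix an ergodic
action and write $A=A_a$. This operator is self-adjoint on $L^2$, its spectrum lies
in $[0,1]$, and
\begin{equation}
\label{dirichlet}
\langle g-Ag,g\rangle\ =\ \tfrac12\sum_\gamma a(\gamma)\,\|g\circ T_\gamma-g\|_2^2 .
\end{equation}
Its fixed vectors are therefore constant. By the spectral theorem $A^ng\to\mu(g)$ in
$L^2$, and by density the same holds in $L^1$. Since $A^n$ is the average associated
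with the $n$th convolution power of $a$, Theorem \ref{groupthm}(i) covers the actions
that are not strongly ergodic.

It remains to show that the error tends to zero when the action is strongly ergodic.
Let $C_n\in\calS$ be arbitrary, and put $g_n=A^nI_{C_n}$ and $G_{n,t}=\{g_n>t\}$. We
have $\langle g_n-Ag_n,g_n\rangle\le\max_{0\le\lambda\le1}\lambda^{2n}(1-\lambda)\to0$.
By (\ref{dirichlet}) and the Cauchy--Schwarz inequality,
\[
\int_0^1\sum_\gamma a(\gamma)\,\mu(T_\gamma^{-1}G_{n,t}\triangle G_{n,t})\,dt
\ =\ \sum_\gamma a(\gamma)\,\|g_n\circ T_\gamma-g_n\|_1\ \to\ 0 .
\]
The support of $a$ generates $\Gamma$, so any subsequence has a further subsequence
along which the sets $G_{n,t}$ are asymptotically invariant for almost every $t$.
Along it, strong ergodicity gives
\[
\|g_n-\mu(C_n)\|_1\ \le\ \int_0^12\mu(G_{n,t})(1-\mu(G_{n,t}))\,dt\ \to\ 0 .
\]
Hence $\sup_{C\in\calS}\|A^nI_C-\mu(C)\|_1\to0$. $\Box$

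\vskip.2in
\noindent
{\bf Proof of Theorem \ref{opthm}:} The alternatives exclude each other because
$H(\calS)>0$. Suppose that (a) fails, and define
\[
\theta(Y)\ =\ \limsup_{n\to\infty}\,\sup_{E\subseteq Y}\|R_nI_E\|_p\qquad(Y\in\calS).
\]
The set function $\theta$ is monotone and subadditive, and
$\theta(Y)\le\kappa\,\mu(Y)^{1/p}$, where $\kappa=\sup_n\|R_n\|$ is finite by the
uniform boundedness principle. So $\theta$ is continuous for the symmetric difference
metric, and the sets on which it vanishes are closed under countable unions. There
is thus a largest such set $Y_0$, and $\mu(Y_0)<1$ because $\theta(\X)>0$.

Let $H(\C)>0$. By Lemma \ref{entropy}, $\C$ is not totally bounded. It therefore
contains a sequence $(C_k)$ whose indicators converge weakly in $L^2$, but not in
norm, to a function $w_0$. Then $w_0$ is not an indicator, so for some $\delta>0$ the
set $Z=\{2\delta\le w_0\le1-2\delta\}$ has positive measure. We claim that for each
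$N$ the lower semicontinuous function
\[
L_N(\phi)\ =\ \sup_{n\ge N}\,\sup_{C\in\C}\|R_nI_{\phi C}\|_p-\delta\,\theta(\phi Z)
\]
satisfies the hypothesis of Lemma \ref{baire} with $c=0$.

Fix $\phi$ and $\Pi$. Refining $\Pi$ only shrinks $\Phi_\Pi$, so we may assume that
$\phi Z$ is a union of cells. Then $\psi\phi Z=\phi Z$ for $\psi\in\Phi_\Pi$. For
$C=C_k$ with $k$ large, the function $w=\E(I_{\phi C}\,|\,\Pi)$ lies in
$[\delta,1-\delta]$ on $\phi Z$. Given $E\subseteq\phi Z$, put
\[
g=I_E-\E(I_E\,|\,\Pi),\qquad w_\pm=w\pm\delta g .
\]
Then $0\le w_\pm\le1$ and $\E(w_\pm|\,\Pi)=w$. Let $(\Pi_l)$ be an increasing
sequence of refinements of $\Pi$ that generates $\calS$, and choose sets $G_l$ with
$\mu(G_l\cap P)=\int_Pw_+\,d\mu$ for all $P\in\Pi_l$. Then $I_{G_l}\to w_+$ weakly in
$L^p$, and by (R) each $G_l$ has the form $\psi\phi C$ with $\psi\in\Phi_\Pi$. The
same is true of $w_-$. Since $f\mapsto\|R_nf\|_p$ is weakly lower semicontinuous,
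\[
\sup_{\psi\in\Phi_\Pi}\|R_nI_{\psi\phi C}\|_p\ \ge\ \max_\pm\|R_nw_\pm\|_p
\ \ge\ \delta\|R_ng\|_p\ \ge\ \delta\|R_nI_E\|_p-\delta\sum_{P\in\Pi}\|R_nI_P\|_p .
\]
Taking the supremum over $E$ and the limit superior in $n$ proves the claim.

Consequently, for generic $\phi$,
\[
\limsup_{n\to\infty}\,\sup_{C\in\C}\|R_nI_{\phi C}\|_p\ \ge\ \delta\,\theta(\phi Z).
\]
The right side is positive on the open set $\{\phi:\mu(\phi Z\setminus Y_0)>0\}$.
This set is dense, because if $\phi Z\subseteq Y_0$ we may follow $\phi$ by the
exchange of an arbitrarily small subset of $\phi Z$ with a subset of $Y_0^c$. Hence
(b) holds. $\Box$

\begin{thebibliography}{99}

\bibitem{AN10}
\textsc{Adams, T.M.} and \textsc{Nobel, A.B.} (2010)
Uniform convergence of Vapnik--Chervonenkis classes under ergodic sampling.
\textit{Ann. Probab.} \textbf{38} 1345--1367.

\bibitem{AN12}
\textsc{Adams, T.M.} and \textsc{Nobel, A.B.} (2012)
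Uniform approximation of Vapnik--Chervonenkis classes.
\textit{Bernoulli} \textbf{18} 1310--1319.

\bibitem{AN13}
\textsc{Adams, T.M.} and \textsc{Nobel, A.B.} (2013)
A counterexample concerning the extension of uniform strong laws to ergodic processes.
\textit{IMS Collections} \textbf{9} 1--4.

\bibitem{AN17}
\textsc{Adams, T.M.} and \textsc{Nobel, A.B.} (2017)
Entropy and the uniform mean ergodic theorem for a family of sets.
\textit{Trans. Amer. Math. Soc.} \textbf{369} 605--622.
Numbering and constants are quoted from arXiv:1403.2457.

\bibitem{Blu55}
\textsc{Blum, J.R.} (1955)
On the convergence of empiric distribution functions.
\textit{Ann. Math. Statist.} \textbf{26} 527--529.

\bibitem{CW80}
\textsc{Connes, A.} and \textsc{Weiss, B.} (1980)
Property T and asymptotically invariant sequences.
\textit{Israel J. Math.} \textbf{37} 209--210.

\bibitem{DeH71}
\textsc{DeHardt, J.} (1971)
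Generalizations of the Glivenko--Cantelli theorem.
\textit{Ann. Math. Statist.} \textbf{42} 2050--2055.

\bibitem{dJR79}
\textsc{del Junco, A.} and \textsc{Rosenblatt, J.} (1979)
Counterexamples in ergodic theory and number theory.
\textit{Math. Ann.} \textbf{245} 185--197.

\bibitem{Dud99}
\textsc{Dudley, R.M.} (1999)
\textit{Uniform Central Limit Theorems.} Cambridge University Press.

\bibitem{Hal56}
\textsc{Halmos, P.R.} (1956)
\textit{Lectures on Ergodic Theory.} Mathematical Society of Japan.

\bibitem{JS87}
\textsc{Jones, V.F.R.} and \textsc{Schmidt, K.} (1987)
Asymptotically invariant sequences and approximate finiteness.
\textit{Amer. J. Math.} \textbf{109} 91--114.

\bibitem{MN79}
\textsc{Meilijson, I.} and \textsc{N\'adas, A.} (1979)
Convex majorization with an application to the length of critical paths.
\textit{J. Appl. Probab.} \textbf{16} 671--677.

\bibitem{PW96}
\textsc{Peskir, G.} and \textsc{Weber, M.} (1996)
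The uniform ergodic theorem for dynamical systems.
In \textit{Convergence in Ergodic Theory and Probability}, de Gruyter, Berlin.

\bibitem{Rud91}
\textsc{Rudin, W.} (1991)
\textit{Functional Analysis}, 2nd ed. McGraw-Hill.

\bibitem{Ryz25}
\textsc{Ryzhikov, V.V.} (2025)
Slow convergence of ergodic averages for actions of amenable groups.
arXiv:2505.16987.

\bibitem{Sch81}
\textsc{Schmidt, K.} (1981)
Amenability, Kazhdan's property T, strong ergodicity and invariant means for ergodic
group-actions. \textit{Ergodic Theory Dynam. Systems} \textbf{1} 223--236.

\bibitem{Stu76}
\textsc{Stute, W.} (1976)
On a generalization of the Glivenko--Cantelli theorem.
\textit{Z. Wahrsch. Verw. Gebiete} \textbf{35} 167--175.

\bibitem{Tal87}
\textsc{Talagrand, M.} (1987)
The Glivenko--Cantelli problem.
\textit{Ann. Probab.} \textbf{15} 837--870.

\bibitem{Top77}
\textsc{Tops{\o}e, F.} (1977)
Uniformity in convergence of measures.
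\textit{Z. Wahrsch. Verw. Gebiete} \textbf{39} 1--30.

\bibitem{vH13}
\textsc{van Handel, R.} (2013)
The universal Glivenko--Cantelli property.
\textit{Probab. Theory Related Fields} \textbf{155} 911--934.

\end{thebibliography}
\end{document}
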